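# A simpler proof of Bongartz's representation embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bongartz proved that every basic representation-infinite split algebra $A$ of dimension $d$ admits a representation embedding $\operatorname{mod}k[T]\to\operatorname{mod}A$ of rank at most $\max(4d,30)$, factoring through Kronecker modules. His proof combines a covering theorem with several structure and classification theories. We deduce the theorem from the covering theorem by short direct arguments. The main new step is a Ramsey argument for quadratic forms, which replaces the classification of large sincere simply connected algebras.

## 1. Introduction

Let $k$ be a field. The algebra $A$ is finite-dimensional and *split*, meaning that its simple modules have endomorphism ring $k$. A *representation embedding* is an exact $k$-linear functor that preserves indecomposability and reflects isomorphism classes.

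Let $\mathcal K$ be the category of finite-dimensional Kronecker modules $W=(W_1,W_2;a,b)$, where $a,b\colon W_1\to W_2$, with $\ker a\cap\ker b=0$. These are the Kronecker modules without a simple injective summand. Let $G\colon\operatorname{mod}k[T]\to\mathcal K$ be the full exact embedding $N\mapsto(N,N;T,1)$. An $A$-$k[T]$-bimodule is *affine* if it has a finite $k[T]$-basis in which $A$ acts by matrices with entries of degree at most one.

**Theorem.** *Let $A$ be representation-infinite. There is a representation embedding $F\colon\mathcal K\to\operatorname{mod}A$ such that $FG\cong M\otimes_{k[T]}-$ for a bimodule $M$ that is free of finite rank over $k[T]$. If $A$ is basic, $d=\dim A$ and $r=\dim\operatorname{rad}A$, then $M$ can be chosen affine of rank at most*
$$\max(4r+4,\,30)\le\max(4d,\,30).$$

With the bound $\max(4d,30)$, this is the main theorem of Bongartz [B6, Theorem 6].

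### Previous work

The theorem strengthens the second Brauer–Thrall conjecture, first proved by Bautista [Ba], and its numerical form in [B5, Theorem 7.7]. We use neither result.

Bautista, Pérez and Salmerón [BPS] construct embeddings of modules over principal ideal domains when the ground field is perfect. Enomoto [E] extends Bongartz's functors to infinite-dimensional modules. His paper takes their existence from [B6]. It also reports a formalization that varies two steps, which I have not compared with the argument here.

Bongartz's proof starts from the covering theorem stated below. It then uses:

1. the theorem that critical simply connected algebras are tame concealed, and the module theory of tame concealed algebras;
2. the structure of large sincere simply connected algebras [B1] and of concealed algebras of type $\tilde D_n$, to find long lines;
3. Ringel's theorem on minimal representation-infinite special biserial algebras, and the classification of string and band modules.

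### What is new

Our deduction uses none of 1–3.

* Proposition 9 replaces item 1. It obtains a Kronecker pair by subtracting a projective from a null vector of the Euler form.
* Lemma 2 and Proposition 3 replace item 2. They hold for abstract unit forms, and Lemma 2 also explains the constant 30.
* A tower of infinite cyclic coverings replaces item 3 (Lemma 7).

No result of [B6] is assumed. We reprove the special cases of its two elementary constructions that we need (Lemmas 5 and 6(a)).

### What is cited

An algebra is *distributive* if its ideal lattice is distributive. It is *minimal representation-infinite* if it is representation-infinite but no proper quotient is.

**Covering theorem.** *Let $A$ be basic, distributive and minimal representation-infinite. There is a Galois covering of bound quivers $\pi\colon\tilde A=k\tilde Q/\tilde I\to A=kQ/I$, with free covering group, such that:*

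* **(C1)** *$\tilde Q$ has no oriented cycles, finite sets of vertices have finite convex hulls, and $\dim\tilde A(i,j)\le1$ for all $i,j$;*
* **(C2)** *every finite connected convex subcategory of $\tilde A$ has a preprojective component;*
* **(C3)** *$\tilde A$ is not locally representation-finite.*

The existence of the covering with (C1) is [B4, Theorem 2], which builds on [BGRS]. Property (C2) is the standard consequence obtained through the separation criterion; see [B3], [B4, §3.2] and [B5, §§4–5]. Property (C3) follows from [Ga, 3.6].

This theorem is deep, and I do not simplify it. It is the one deep input that the present proof shares with [B6]. The paper [B4] is written over an algebraically closed field, and its introduction records that only splitness is needed. For other fields we rely on that statement. None of our own arguments uses algebraic closure.

We also use the following consequence of the Krull–Schmidt theorem.

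**Push-down lemma** [Ga, 3.5]. *Let $\pi$ be a Galois covering of locally bounded categories with torsion-free group, and let $X,X'$ be finite-dimensional indecomposables upstairs. Then $\pi_*X$ is indecomposable. If $\pi_*X\cong\pi_*X'$, then $X'\cong gX$ for some group element $g$.*

The remaining tools are textbook material: basic Auslander–Reiten theory, the Dynkin and Euclidean diagrams, and Ramsey's theorem.

## 2. Unit forms

A *unit form* is an integral quadratic form $q$ on $\mathbb Z^n$ with $q(e_i)=1$ for all unit vectors $e_i$. We call the indices *vertices* and put
$$(x,y)=q(x+y)-q(x)-q(y),\qquad |x|=\sum_i x_i.$$
Vectors are ordered coordinatewise, and *positive* means nonnegative and nonzero. A *root* is a vector $x$ with $q(x)=1$. The form is *weakly positive* if $q(x)>0$ for all positive $x$.

A *line* is a sequence of vertices $i_1,\dots,i_m$ such that $(e_{i_s},e_{i_t})$ equals $-1$ for $|s-t|=1$ and $0$ for $|s-t|\ge2$.

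**Lemma 1.** *Let $q$ be weakly positive.*

*(a) Every positive root $y$ has a chain $0=y_0<y_1<\dots<y_{|y|}=y$ in which the $y_t$ with $t\ge1$ are roots and consecutive differences are unit vectors.*

*(b) Every positive vector $p$ is a sum of at most $q(p)$ positive roots.*

*Proof.* (a) Since $2=\sum y_i(y,e_i)$, some $i$ in the support of $y$ has $(y,e_i)\ge1$. Then $q(y-e_i)\le1$, so $y-e_i$ is zero or a positive root. Use induction.

(b) Write $p$ as a sum of as few positive roots as possible. If two summands had negative inner product, their sum would be a root. So all these products are nonnegative, and $q(p)$ is at least the number of summands. ∎

The next proof represents vertices by roots of a finite root system, as in [CGSS] and [BP].

**Lemma 2.** *Let $q$ be weakly positive and positive semidefinite. If $y$ is a positive root with $h=|y|\ge30$, then $q$ has a line with $\lfloor h/2\rfloor$ vertices.*

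*Proof.* We may assume that $y$ has full support. Work modulo the radical of $q$, where the roots form a finite simply laced root system. In the chain of Lemma 1 we have $(y_t,y_{t+1}-y_t)=-1$ for $t\ge1$. Hence $y$ and all the $e_i$ lie in one irreducible component. Weak positivity gives:

$$\text{no nontrivial nonnegative combination of the }e_i\text{ vanishes.}\tag{1}$$

By (1), the $e_i$ lie in an open half-space, so they belong to a system of positive roots. In that system $y$ has height at least $h$. Roots of $E_6,E_7,E_8$ have height at most 29, so the component has type $A$ or $D$. Its roots therefore have the form $\pm\varepsilon_u\pm\varepsilon_v$ with $u\ne v$, for an orthonormal family $(\varepsilon_u)$.

We construct a sequence $\eta_0,\dots,\eta_h$ of vectors $\pm\varepsilon_u$ whose consecutive differences are among the $e_i$. Suppose we have such a sequence $\eta_0,\dots,\eta_t$ with $y_t=\eta_t-\eta_0$, as we do for $t=1$. The root $y_{t+1}-y_t$ has product $-1$ with $y_t$. So it equals $\eta-\eta_t$ or $\eta_0-\eta$ for some $\eta=\pm\varepsilon_u$. Append or prepend $\eta$ accordingly.

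By (1), the $\eta_t$ are distinct. Nor can we have $\eta_s=-\eta_t$ and $\eta_{s'}=-\eta_{t'}$ with $s<t\le s'<t'$, because then
$$(\eta_t-\eta_s)+2(\eta_{s'}-\eta_t)+(\eta_{t'}-\eta_{s'})=0$$
would contradict (1). Thus, for $m=\lfloor h/2\rfloor$, one of the sequences $\eta_0,\dots,\eta_m$ and $\eta_m,\dots,\eta_h$ is orthonormal. Its consecutive differences form a line. ∎

We now remove the hypothesis of semidefiniteness.

**Proposition 3.** *For every $m$ there is a number $H(m)$ such that every weakly positive unit form with a positive root $y$ satisfying $|y|\ge H(m)$ has a line with $m$ vertices.*

*Proof.* Restrict to the support of $y$ and take the chain of Lemma 1. For $0<s<t$, the inequalities $q(y_t\pm y_s)\ge1$ give
$$(y_s,y_t)\in\{-1,0,1\},\qquad q(y_t-y_s)\le3.\tag{2}$$
Each $e_i$ is a difference of two members of the chain, so $|(e_i,e_j)|\le8$.

Put $\ell=3\max(30,2m)$. There are only finitely many unit forms in at most $\ell$ variables with this bound on their coefficients. Choose $\kappa$ such that each of them that is not semidefinite takes a negative value on an integer vector with entries in $[-\kappa,\kappa]$. Put $N=3\kappa^2+1$. These constants depend only on $m$.

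If $H(m)$ is large enough, Ramsey's theorem and (2) give $u_1<\dots<u_{2N}$ among $y_\ell,y_{2\ell},\dots$ such that $(u_s,u_t)$ is the same for all $s\ne t$. The $N$ vectors $u_{N+t}-u_t$ are then pairwise orthogonal. Write $u_N=y_j$ and set
$$p=y_{j+\ell}-y_j,\qquad z=\sum_{t=1}^N(u_{N+t}-u_t).$$
Then $|p|=\ell$, $z\ge Np$ and $q(z)\le3N$.

We claim that $q$ is semidefinite on the support of $p$. Otherwise there is an integer vector $w$ supported there with $|w_i|\le\kappa$ and $q(w)\le-1$. Both vectors $\kappa z\pm Nw$ are nonnegative, which gives the contradiction
$$0\le\tfrac12\bigl(q(\kappa z+Nw)+q(\kappa z-Nw)\bigr)=\kappa^2q(z)+N^2q(w)\le3\kappa^2N-N^2<0.$$

By (2) and Lemma 1(b), there is a positive root $y'\le p$ with $|y'|\ge\ell/3$. Apply Lemma 2 to $y'$ and the restriction of $q$ to the support of $p$. ∎

The last fact about forms is due to Ovsienko (cf. [R, §1.0]). We include a proof.

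**Lemma 4.** *Suppose that all $(e_i,e_j)\ge-1$, and let $\Sigma$ be a minimal set of vertices on which $q$ is not weakly positive. Then $q|_\Sigma$ is positive semidefinite. Its radical is generated by a positive vector $x$ with support $\Sigma$, and $x_i=1$ for some $i$.*

*Proof.* Choose a positive $x\in\mathbb Z^\Sigma$ with $q(x)\le0$ and $|x|$ minimal. It is primitive, has support $\Sigma$, and satisfies $|x|\ge3$. For $j\in\Sigma$, the inequality $q(x-e_j)\ge1$ gives $(x,e_j)\le q(x)$. Hence $2q(x)\le|x|q(x)$. This forces $q(x)=0$ and then $(x,e_j)=0$ for all $j\in\Sigma$.

After subtracting a rational multiple of $x$, any vector becomes nonnegative with a zero coordinate. So $q$ is strictly positive on $\mathbb Q^\Sigma\setminus\mathbb Qx$.

Now consider a basis $(b_j)$ of $\mathbb Z^\Sigma$ consisting of roots, in which $x$ has strictly positive coordinates. Start with $b_j=e_j$. If $(b_j,b_l)>0$ for some $j\ne l$, then $0<q(b_j-b_l)\le1$. In that case replace $b_j$ by the root $b_j-b_l$. This increases one coordinate of $x$ and fixes the others.

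The process stops. Indeed, the coordinates of $x$ form the unique primitive positive relation among the images of the $b_j$ in $\mathbb Z^\Sigma/\mathbb Zx$, and this lattice has finitely many roots. In the final basis, $q|_\Sigma$ is the form of a Euclidean diagram. Its primitive null vector has an entry 1, so the original coordinate vector does too. ∎

## 3. Constructing embeddings

In this section $A=kQ/I$ is basic, $I$ is admissible, and $r=\dim\operatorname{rad}A$. We say that a functor $F$ on $\mathcal K$ *has rank $n$* if $FG$ is given by an affine bimodule of rank $n$.

We use a standard criterion (cf. [E, §2.2]). Let $F$ be exact and $k$-linear. Suppose there are linear maps
$$\operatorname{Hom}(FW,FW')\to\operatorname{Hom}(W,W'),\qquad\varphi\mapsto\bar\varphi,$$
which preserve identities and composition, and suppose that endomorphisms with $\bar\varphi=0$ are nilpotent. Then $F$ is a representation embedding. Indeed, isomorphisms go to isomorphisms. If $W$ is indecomposable and $\varphi\in\operatorname{End}FW$ is idempotent, then $\varphi$ or $1-\varphi$ is nilpotent, hence zero.

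**Lemma 5** (after [J] and [B6, §3.1]). *If $A$ is not distributive, there is a representation embedding $\mathcal K\to\operatorname{mod}A$ of rank at most $r$.*

*Proof.* Non-distributivity means that the bimodule $A$ has a subquotient which is a sum of two isomorphic simple bimodules. Passing to a quotient algebra, we obtain primitive idempotents $e,f$ and independent elements $s,t\in e(\operatorname{rad}A)f$ killed by the radical on both sides. Put
$$FW=(Af\otimes W_2)\big/\{s\otimes aw+t\otimes bw: w\in W_1\}.$$
For $W\in\mathcal K$ the relation space is naturally isomorphic to $W_1$, so $F$ is exact.

A morphism $\varphi\colon FW\to FW'$ induces a map $h\colon W_2\to W_2'$ on tops. A lift of $\varphi$ to the projective covers acts on the relation space as $1\otimes h$, because the radical kills $s$ and $t$. Hence there is a unique $g\colon W_1\to W_1'$ with $ha=a'g$ and $hb=b'g$. Put $\bar\varphi=(g,h)$. An endomorphism with $h=0$ maps into the radical and is nilpotent, so the criterion applies.

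The bimodule is $Af\otimes k[T]$ modulo the relation $t\otimes1=-s\otimes T$. It is affine of rank $\dim Af-1\le r$. ∎

Let $U,V$ be nonzero finite-dimensional representations of a bound quiver. Take two extensions of $V$ by $U$, given by off-diagonal blocks $\xi_\alpha$ and $\eta_\alpha$ for the arrows $\alpha$. They define an *extension functor*
$$FW=(U\otimes W_2)\oplus(V\otimes W_1),\qquad
(FW)_\alpha=\begin{pmatrix}U_\alpha\otimes1&\xi_\alpha\otimes a+\eta_\alpha\otimes b\\0&V_\alpha\otimes1\end{pmatrix}.$$
It is exact and has rank $\dim U+\dim V$. Its push-forward along a quiver morphism, obtained by summing the spaces over each fibre, is again an extension functor of the same rank.

**Lemma 6.** *(a) If $\operatorname{End}U=\operatorname{End}V=k$, $\operatorname{Hom}(U,V)=0$, and $[\xi],[\eta]\in\operatorname{Ext}^1(V,U)$ are independent, then $F$ is a representation embedding.*

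*(b) If an extension functor is a representation embedding on $\mathcal K$, so is its push-down along a Galois covering with torsion-free group.*

*Proof.* (a) A morphism $\varphi\colon FW\to FW'$ maps $U\otimes W_2$ into $U\otimes W_2'$. It induces maps $1\otimes h$ on these submodules and $1\otimes g$ on the quotients. Comparing extension classes gives
$$[\xi]\otimes ha+[\eta]\otimes hb=[\xi]\otimes a'g+[\eta]\otimes b'g.$$
So $\bar\varphi=(g,h)$ is a Kronecker morphism. An endomorphism with $\bar\varphi=0$ has square zero.

(b) By the push-down lemma and Krull–Schmidt, it suffices to show that non-isomorphic indecomposables stay non-isomorphic. The image of the simple projective has smaller dimension than the image of any other indecomposable of $\mathcal K$. All the other images have the same finite support, $\operatorname{supp}U\cup\operatorname{supp}V$. A covering transformation preserving this set has finite order, so it is trivial. Apply the push-down lemma again. ∎

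Call a path in $Q$ *free* if it has coefficient zero in every element of $I$. Free paths are linearly independent in $A$, so at most $r$ of them have positive length. A *string* is a reduced walk in $Q$ all of whose directed subwalks, in either direction, are free paths.

**Lemma 7.** *If there is a string of length $2r+1$, there is a representation embedding $\mathcal K\to\operatorname{mod}A$ of rank at most $2r$.*

*Proof.* Reverse the string if necessary, so that at least $r+1$ of its letters are direct. A *run* is a maximal block of consecutive direct letters. To each direct letter attach the initial part of its run ending with that letter. Two of these free paths coincide, so two different runs start with the same arrow $\alpha$.

The part of the string between the starts of these runs is a closed walk $w$ of length at most $2r$. It begins with $\alpha$ and ends with an inverse letter other than $\alpha^{-1}$. Hence all powers of $w$ are strings. Replacing $w$ by its primitive root, we may assume that it is not a proper power.

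Regard $w$ as a quiver morphism $f\colon Z\to Q$, where $Z$ is a cycle whose base point is a source. Let $V$ be the simple representation of $Z$ at the base point. Let $U$ have $k$ at every other vertex, with identity maps between these spaces. Then $\operatorname{Ext}^1(V,U)=k^2$, and Lemma 6(a) gives a representation embedding $F\colon\mathcal K\to\operatorname{rep}Z$ of rank at most $2r$. Only free paths act nontrivially on $f_*FW$, so this is an $A$-module.

It remains to show that $f_*F$ is a representation embedding. We prove this for every morphism $f\colon Z\to\Gamma$ whose closed walk is cyclically reduced and not a proper power. The method is the tower argument of Papakyriakopoulos and Howie [H].

We may assume that $f$ is surjective. Use descending induction on the total number of vertices and arrows of $\Gamma$, which is bounded by that of $Z$. The graph $\Gamma$ is connected and has no vertex of degree one. If $\pi_1(\Gamma)$ has rank one, then $\Gamma$ is a cycle. Since the walk is not a proper power, $f$ is then an isomorphism.

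Otherwise some surjection $\pi_1(\Gamma)\to\mathbb Z$ kills the walk, and $f$ lifts to the corresponding connected infinite cyclic covering. The image of the lift maps onto $\Gamma$. It is strictly larger than $\Gamma$, because the covering has no section. The lifted walk is again cyclically reduced and not a proper power, so the induction hypothesis applies to it. Lemma 6(b) completes the step. To work with locally bounded categories here, set all paths longer than $w$ equal to zero; they act as zero on all the modules involved. ∎

## 4. From the Euler form to modules

For indecomposable modules, write $X\preceq X'$ if there is a chain of nonzero maps between indecomposables leading from $X$ to $X'$. A module is *directing* if it lies on no cycle of nonzero non-isomorphisms between indecomposables.

In this section $C$ is a basic split algebra with the following properties:

* its quiver has no oriented cycles, and its indecomposable projectives have dimension at most one at each vertex;
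* it has a module $Y$ with full support, $\operatorname{End}Y=k$ and $\operatorname{Ext}^1(Y,Y)=0$, such that every $X\preceq Y$ is directing.

Let $q$ be the Euler form of $C$, so that
$$q(\underline{\dim}\,X)=\sum_n(-1)^n\dim\operatorname{Ext}^n(X,X).$$
It is a unit form, since the quiver has no oriented cycles.

We recall a standard argument [R, §2.4]. Let $X$ be indecomposable. If $\operatorname{id}X\ge2$, then $\tau^{-1}X$ maps nontrivially to an indecomposable projective $P$. Hence $X\preceq\tau^{-1}X\preceq P\preceq Y$. Dually, if $\operatorname{pd}X\ge2$, then $Y\preceq\tau X\preceq X$. This chain contains irreducible maps, so $X\not\preceq Y$. Therefore
$$X\preceq Y\ \Rightarrow\ \operatorname{pd}X\le1,\qquad\quad X\not\preceq Y\ \Rightarrow\ \operatorname{id}X\le1.\tag{3}$$
The first implication applies to $Y$ and to all indecomposable summands of radicals of projectives. Thus $\underline{\dim}\,Y$ is a root and $\operatorname{gl.dim}C\le2$. As there are no multiple arrows, all $(e_i,e_j)\ge-1$.

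**Lemma 8.** *(a) The vertices of a line of $q$ span a full subquiver of type $A_m$. Placing $k$ at these vertices, identities on the arrows between them, and zero elsewhere defines a $C$-module.*

*(b) If $q$ is weakly positive on the support of a positive root $v$, then $v=\underline{\dim}\,V$ for a module $V$ with $\operatorname{End}V=k$.*

*Proof.* (a) Order two distinct vertices $i,j$ so that there is no path from $j$ to $i$. Then
$$(e_i,e_j)=\dim\operatorname{Ext}^2(S_i,S_j)-\dim\operatorname{Ext}^1(S_i,S_j).$$
These two spaces cannot both be nonzero. Otherwise take a non-split sequence $0\to S_j\to E\to S_i\to0$. Simples have no self-extensions, so $\operatorname{Ext}^2(S_i,S_j)$ embeds in both $\operatorname{Ext}^2(E,S_j)$ and $\operatorname{Ext}^2(S_i,E)$. This contradicts (3).

The two dimensions count minimal relations and arrows, respectively [B2]. So a line has one arrow between consecutive vertices, no other arrows, and no minimal relation with both ends on it. This proves (a).

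(b) We first show that every indecomposable $X$ supported in $\operatorname{supp}v$ has a division algebra as endomorphism ring. We adapt an argument of Ringel for quivers (see [CB]).

Take a counterexample $X$ of least dimension. Choose a nonzero nilpotent endomorphism $\varphi$ whose image $B$ has least dimension. Then $\varphi^2=0$, so $B\subseteq\ker\varphi$. Choose an indecomposable summand $N$ of $\ker\varphi$ such that the projection $B\to N$ is nonzero. This map is injective, by minimality applied to the endomorphism $X\to B\to N\subset X$.

We have $\operatorname{Ext}^1(B,N)\ne0$. Otherwise the projection $\ker\varphi\to N$ would extend to $X$ and split off $N$. Since $X$ is not directing and $X\preceq N$, we have $N\not\preceq Y$. So $\operatorname{id}N\le1$ by (3), and $\operatorname{Ext}^1(N,N)$ surjects onto $\operatorname{Ext}^1(B,N)$. Thus $\operatorname{Ext}^1(N,N)$ is a nonzero vector space over the division algebra $\operatorname{End}N$. This gives $q(\underline{\dim}\,N)\le0$, a contradiction.

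Now choose $V$ of dimension vector $v$ with $\dim\operatorname{End}V$ minimal. The middle term of a non-split extension has a smaller endomorphism algebra than the direct sum of its ends [R, §2.3]. So in a nontrivial decomposition $V=V'\oplus V''$, the group $\operatorname{Ext}^1$ between the summands would vanish in both directions. Since $\operatorname{gl.dim}C\le2$, we would get
$$1=q(v)\ge q(\underline{\dim}\,V')+q(\underline{\dim}\,V'')\ge2.$$
Hence $V$ is indecomposable and $D=\operatorname{End}V$ is a division algebra. All $\operatorname{Ext}^n(V,V)$ are $D$-vector spaces, so $\dim_kD$ divides $q(v)=1$. ∎

**Proposition 9.** *If $q$ is not weakly positive, there is an integer $n$ such that:*

1. *some extension functor $\mathcal K\to\operatorname{mod}C$ of rank at most $n$ is a representation embedding;*
2. *either $n\le30$, or $q$ has a line with $\lfloor(n-1)/2\rfloor$ vertices.*

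*Proof.* Take $\Sigma$, $x$ and $i$ from Lemma 4, and put $n=|x|$. The vector $x-e_i$ is a positive root supported on $\Sigma\setminus\{i\}$, where $q$ is positive definite. Lemma 2 gives the second assertion.

Let $U$ be the largest quotient of the projective $P_i$ that is supported in $\Sigma$. For every $X$ supported in $\Sigma$, we have
$$\operatorname{Hom}(U,X)=X(i),\qquad\operatorname{Ext}^1(U,X)=0.$$
In particular $\operatorname{End}U=k$. Put $u=\underline{\dim}\,U$ and $c=q(u)=1+\dim\operatorname{Ext}^2(U,U)\ge1$.

The entries of $u$ are at most one and $u_i=x_i=1$. So $x-u$ is nonnegative and vanishes at $i$. Since $x$ lies in the radical of $q|_\Sigma$,
$$q(x-u)=c,\qquad(u,x-u)=-2c.$$
By Lemma 1(b), applied on $\Sigma\setminus\{i\}$, the vector $x-u$ is a sum of at most $c$ positive roots. One of them, say $v$, therefore satisfies $(u,v)\le-2$.

Realize $v$ by a module $V$ as in Lemma 8(b). Then $\operatorname{Hom}(U,V)=0=\operatorname{Ext}^1(U,V)$. The only negative term in the expression for $(u,v)$ is thus $-\dim\operatorname{Ext}^1(V,U)$. Hence this dimension is at least two. Lemma 6(a) gives a representation embedding of rank $|u|+|v|\le n$. ∎

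## 5. Proof of the theorem

**Reductions.** Let $eAe$ be a basic algebra of $A$. The Morita equivalence takes a bimodule $M$ over $eAe$ to $Ae\otimes_{eAe}M$. As a $k[T]$-module, this is a summand of a finite power of $M$, so it is free of finite rank if $M$ is. We may therefore assume that $A$ is basic.

Passing to a quotient does not increase $r$, so we may assume that $A$ is minimal representation-infinite. By Lemma 5 we may assume that it is distributive. Let $\pi\colon\tilde A\to A$ be given by the covering theorem. By Lemma 7 we may also assume that all strings have length at most $2r$.

**A large preprojective module.** The preprojective modules over the finite connected convex subcategories of $\tilde A$ have unbounded dimension. Suppose otherwise. By (C2) and Auslander's theorem on components of bounded length [ASS, IV.5.4], each such subcategory is representation-finite, and all its indecomposables are preprojective. Every finite-dimensional indecomposable $\tilde A$-module lives on such a subcategory, so these modules have bounded dimension. Those that are nonzero at a given vertex then all live on a single finite connected convex subcategory. They are therefore finite in number, contradicting (C3).

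Choose such a preprojective indecomposable $Y$ with $\dim Y\ge H(2r+2)$. Let $C$ be the quotient of $\tilde A$ obtained by killing the vertices outside $\operatorname{supp}Y$. A preprojective component is closed under predecessors. Its modules are directing, have endomorphism ring $k$, and have no self-extensions [ASS, VIII.2]. Together with (C1), this shows that $C$ and $Y$ satisfy the hypotheses of Section 4. Let $q$ be the Euler form of $C$.

**Lines are short.** Take a line of $q$ with $m$ vertices, and let $L$ be its module from Lemma 8(a). The line projects to a reduced walk of length $m-1$ in $Q$. Let $p$ be a directed path in the line, from $i$ to $j$. For $\rho\in I$, the coefficient of $\pi(p)$ in $\rho$ is the $(j,i)$ matrix entry of the action of $\rho$ on $\pi_*L$. This entry is zero, because $\pi_*L$ is an $A$-module. So the projected walk is a string, and $m\le2r+1$.

**Conclusion.** The form $q$ has the positive root $\underline{\dim}\,Y$, but no line with $2r+2$ vertices. By Proposition 3 it is not weakly positive. Proposition 9 gives an extension functor that is a representation embedding of rank at most $n$, where
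$$n\le30\qquad\text{or}\qquad\lfloor(n-1)/2\rfloor\le2r+1.$$
Thus $n\le\max(30,4r+4)$. By Lemma 6(b), its push-down is a representation embedding $\mathcal K\to\operatorname{mod}A$ of the same rank. ∎
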